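\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LocTree}{\textsc{2wcst}\textsubscript{\textsc{loc}}\xspace}
\newcommand{\NilTree}{\textsc{2wcst}\textsubscript{\textsc{nil}}\xspace}
\newcommand{\Queries}{\mathcal{U}}
\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\optloc}{\operatorname{\mathsf{loc}}}
\newcommand{\optnil}{\operatorname{\mathsf{nil}}}
\newcommand{\test}[2]{\ensuremath{\langle q #1 #2\rangle}}
\newcommand{\half}{\tfrac12}
\newcommand{\emparagraph}[1]{\medskip\noindent\textit{#1}}
\newcommand{\mycase}[2]{\medskip\noindent\underline{Case #1}: \emph{#2}}

\begin{document}

\title{A Simple Proof of the Gap Bound for Unsuccessful Searches\\ in Search Trees with Two-way Comparisons}
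\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a query is not among the stored keys, a search tree may either report failure or
return the inter-key interval that contains the query. Chrobak, Golin, Munro and Young proved that,
for trees with equality and less-than comparisons, the second service costs at most one more
comparison in expectation than the first. Their proof analyzes a randomized conversion with ten
types of local replacements, and they asked for a more elementary argument.
We give one: a one-page induction on the range of queries that inspects at most three nodes
at the top of an optimal tree.
\end{abstract}

\section{Introduction}
\label{sec: introduction}

A search tree identifies a query $q$ by comparing it with keys from a fixed ordered set.
Given the query distribution, one wants a tree of minimum \emph{cost}, that is, one that makes the fewest
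comparisons in expectation. Knuth~\cite{Knuth1971} solved this problem for three-way comparisons.
We consider \emph{two-way comparison search trees}, in which each node asks either ``$q=k$?'' or ``$q<k$?''
for some key $k$. Optimal trees of this kind can be computed in time $O(n^4)$ for $n$
keys~\cite{Anderson2002,CGMY_simple}.

There are two natural ways to answer a query that is not a key. A \NilTree only reports failure,
while a \LocTree returns the inter-key interval that contains the query. The first task can be cheaper,
since a failed equality test does not reveal on which side of the key the query lies, and so
many intervals may share one leaf. Nevertheless, Chrobak, Golin, Munro and Young~\cite{CGMY_cost} showed
that the two optimal costs differ by at most $1$, and that this constant is best possible.

Their proof rewrites a \NilTree from the bottom up. Each equality test is handled by one of ten
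local conversions, one of them randomized. As each conversion acts on the output of earlier ones,
two further arguments about the history of the process are needed: that the ten types are exhaustive,
and that no non-key query is charged twice. The authors sketch easier proofs for larger constants,
and pose a more elementary proof for the constant $1$ as an open problem~\cite[Section~5]{CGMY_cost}.
We know of no other proof of their bound.

\emparagraph{Our contribution.}
We give a short, self-contained proof of the same bound (Theorem~\ref{thm: gap} in
Section~\ref{sec: gap bound}). It works from the top down. At most three comparisons cut the queries into
smaller ranges, and induction takes care of each range. These comparisons are paid for by nodes of the
\NilTree that are useless once the range is known. Since we only inspect an optimal \NilTree, and never a partly
converted tree, there is no history to analyze. There are four cases of a few lines each, and
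below the root we need not distinguish equality tests from less-than tests.

The proof in~\cite{CGMY_cost} also bounds the expected depth of each individual query in a random tree.
Section~\ref{sec: individual} recovers this guarantee and shows that a single tree cannot always provide it.

\emparagraph{Related techniques.}
The idea of adding a less-than test next to each equality test, and letting the tested key sink by one level,
comes from~\cite{CGMY_cost}. Our Case~2 corresponds to their conversion~(b), and the small trees in Cases~3 and~4 are
close relatives of their other conversions. The exchange of two tests in Case~4 is one of the rotations behind
the monotonicity of side weights, due to Anderson et al.~\cite{Anderson2002}.
Inserting a new test and restricting a subtree to each side of it is also a known tool, used to prove threshold bounds
in~\cite{Anderson2002,AtaligChrobak,AtaligEtAl}.
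What we add is the induction and its accounting. No result from these papers is assumed.

\section{Preliminaries}
\label{sec: preliminaries}

We use the model of~\cite{CGMY_cost}. The keys are $1,\ldots,n$. An instance $(\alpha,\beta)$ gives probability
$\beta_k$ to key $k$ and probability $\alpha_i$ to the interval $(i,i+1)$, for $0\le i\le n$.
No comparison distinguishes two points of such an interval, so we represent it by its midpoint.
The queries and their \emph{weights} are then
\[
  \Queries=\{\half,\,1,\,\tfrac32,\,\ldots,\,n,\,n+\half\},
  \qquad w(k)=\beta_k, \qquad w(i+\half)=\alpha_i .
\]
We write $w(Q)$ for the total weight of a set $Q\subseteq\Queries$. A \emph{range} is a set of consecutive
elements of $\Queries$, possibly empty. Every range with at least two elements contains a key.

Each internal node of a tree is a \emph{test}, $\test{=}{k}$ or $\test{<}{k}$ for some key $k$, and has a yes-child and a no-child.
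The search for $q$ follows the outcomes from the root to a leaf, and $\depth_T(q)$ is the number of tests it makes in tree $T$.
A test is \emph{constant} on a set of queries if they all give it the same outcome. For any key $b$, and for
both kinds of tests,
\begin{equation}\label{eq: sides}
  \begin{array}{l}
    \text{a test with key at most $b$ is constant on $\{q : q>b\}$, and}\\
    \text{a test with key larger than $b$ is constant on $\{q : q\le b\}$.}
  \end{array}
\end{equation}

Let $Q$ be a range. A tree is a \LocTree for $Q$ if no two queries of $Q$ reach the same leaf.
It is a \NilTree for $Q$ if no \emph{key} of $Q$ reaches the same leaf as another query of $Q$.
These are exactly the conditions under which the leaves can be labeled with correct answers, so we ignore the labels.
The cost of $T$ on $Q$ is $\sum_{q\in Q}w(q)\depth_T(q)$, written $\cost(T)$ when $Q=\Queries$.
Let $\optloc(Q)$ and $\optnil(Q)$ be the minimum costs of the two kinds of trees for $Q$.

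A tree is \emph{non-redundant} for $Q$ if both children of each test are reached by queries from $Q$.
A test that violates this condition can be \emph{spliced out}, that is, replaced by the subtree of the child that is used.
This increases no depth. There are finitely many non-redundant trees, so they attain both minima.

\section{The Gap Bound}
\label{sec: gap bound}

\begin{theorem}[Chrobak, Golin, Munro and Young~\cite{CGMY_cost}]\label{thm: gap}
  For every instance $(\alpha,\beta)$ and every \NilTree $T^\ast$ for it, some \LocTree $T'$ for the same instance has
  $\cost(T')\le\cost(T^\ast)+1$.
\end{theorem}

The search path of $q$ has $\depth(q)+1$ nodes, \emph{counting its leaf}. We think of each of these nodes as
paying for one comparison in the new tree.

\begin{proof}
We show by induction on $|Q|$ that every range $Q$ satisfies
\[
  \optloc(Q)\;\le\;\optnil(Q)+w(Q).
\]
The theorem is the case $Q=\Queries$. If $|Q|\le1$ then $\optloc(Q)=0$. So let $|Q|\ge2$, and let $T$ be an optimal
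non-redundant \NilTree for $Q$. Its root is a test that is not constant on $Q$.

\emparagraph{Charges and credits.}
Our \LocTree starts with an \emph{opening}: a few tests that partition $Q$ into smaller ranges, called \emph{pieces}.
It continues with an optimal \LocTree for each piece.
Call a node of $T$ \emph{idle} for a piece $P$ if it is a test that is constant on $P$, or a leaf that all of $P$ reaches.
For $q\in P$, define
\begin{itemize}\setlength{\itemsep}{0pt}
  \item the \emph{charge} $t(q)$ as the number of tests that $q$ makes in the opening, and
  \item the \emph{credit} $s(q)$ as the number of nodes on $q$'s path in $T$ that are idle for $P$.
\end{itemize}
Note that if $P=\{q\}$, then every node on $q$'s path is idle. Each piece $P$ satisfies
\[
  \optloc(P)\;\le\;\sum_{q\in P}w(q)\,\bigl(\depth_T(q)+1-s(q)\bigr).
\]
Indeed, if $|P|\le1$, both sides are $0$. Otherwise $P$ contains a key and another query, so no leaf is idle.
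Splicing out the idle tests then turns $T$ into a \NilTree for $P$ in which $q$ has depth $\depth_T(q)-s(q)$,
and the inductive hypothesis gives the inequality. Summing over the pieces and adding the cost of the opening, we get
\[
  \optloc(Q)\;\le\;\optnil(Q)+w(Q)+\Delta,
  \qquad\text{where}\quad \Delta=\sum_{q\in Q}w(q)\,\bigl(t(q)-s(q)\bigr).
\]
It remains to find an opening with $\Delta\le0$. In the first three cases below, every query has $t(q)\le s(q)$.

\mycase{1}{The root is a less-than test.}
Open with this test. Every query has charge $1$, and the root is idle for both pieces.

\medskip
From now on the root is $\test{=}{b}$, with $b\in Q$. Let $M$ be its no-child, and let
\[
  L=\{q\in Q: q<b\},\qquad R=\{q\in Q: q>b\}.
\]
All queries in $L\cup R$ visit $M$. In each remaining opening $\{b\}$ is a piece. Hence \emph{the root is idle for
every piece}, and \emph{$b$ has credit at least $2$}.

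\mycase{2}{$M$ is a leaf or has key at most $b$.}
Open with $\test{<}{b}$, followed on ``no'' by $\test{=}{b}$.
The pieces $L$, $\{b\}$, $R$ have charges $1$, $2$, $2$. The second credit for $R$ comes from $M$, which is
idle for $R$, either as a leaf or by~\eqref{eq: sides}.

\medskip
Otherwise $M$ is a test with key larger than $b$; in particular, $b+1$ is a key. By~\eqref{eq: sides}, $M$ has a single outcome
on $L\cup\{b\}$, so \emph{$M$ is idle for $L$}. Let $N$ be the child of $M$ for this outcome.
All queries in $L$ visit $N$.

\mycase{3}{$N$ is a leaf or has key larger than $b$.}
Open with $\test{<}{b+1}$, followed on ``yes'' by $\test{=}{b}$ and, if that fails, by $\test{<}{b}$.
The pieces $L$, $\{b\}$, $R\cap\{b+\half\}$, $R\setminus\{b+\half\}$ have charges $3$, $2$, $3$, $1$.
The root, $M$ and $N$ are all idle for $L$. The query $b+\half$ is alone in its piece, and its path
has at least three nodes: the root, $M$, and a child of $M$. So all charges are covered.

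\mycase{4}{$N$ has key at most $b$.}
Open with $\test{=}{b}$, followed on ``no'' by $\test{<}{b}$.
The pieces $L$, $\{b\}$, $R$ have charges $2$, $1$, $2$.
Let $X\subseteq R$ be the set of queries that go from $M$ to its other child, not to $N$.
Queries in $L$ get a second credit from $M$. Queries in $R\setminus X$ get one from $N$, which is idle
for $R$ by~\eqref{eq: sides}. Queries in $X$ lack at most one credit, and $b$ has one to spare. Thus
\[
  \Delta\;\le\; w(X)-w(b).
\]
Now move the root test of $T$, with its yes-subtree, down onto the edge from $M$ to $N$, so that $M$ becomes the root.
Every query of $Q$ reaches the same leaf as before. The depth of $b$ grows by $1$, the depths in $X$ drop by $1$, and
all other depths stay the same. As $T$ is optimal, $w(b)\ge w(X)$, and so $\Delta\le0$.
\end{proof}

\section{Application To Individual Queries}
\label{sec: individual}

The random tree constructed in~\cite{CGMY_cost} does not depend on the weights and meets the bound, in expectation,
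for each query separately. This statement follows from Theorem~\ref{thm: gap}.

\begin{corollary}\label{cor: random}
  For every \NilTree $T^\ast$ there is a random \LocTree $T'$ such that
  $E[\depth_{T'}(q)]\le\depth_{T^\ast}(q)+1$ for all $q\in\Queries$.
\end{corollary}

\begin{proof}
  Let $A$ be the finite matrix with a row for each non-redundant \LocTree $T'$, a column for each $q\in\Queries$,
  and entries $\depth_{T'}(q)-\depth_{T^\ast}(q)$. The minimax theorem~\cite{vonNeumann1928} states that
  $\min_p\max_w p^{\top}\!Aw=\max_w\min_p p^{\top}\!Aw$, where $p$ and $w$ range over probability distributions on the
  rows and on the columns. By Theorem~\ref{thm: gap} the right side is at most $1$. Draw $T'$ from a distribution $p$
  that attains the left side.
\end{proof}

The expectation cannot be dropped, so some trade-off between queries, as in Case~4, is unavoidable.
To see why, take $n=4$. Let $T^\ast$ test $\test{=}{2}$ and then $\test{<}{3}$, continuing on ``yes'' with $\test{=}{1}$,
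and on ``no'' with $\test{=}{3}$ and then $\test{=}{4}$. Suppose that some \LocTree increases no depth by more than $1$.
In that tree, query $2$ has depth at most $2$, queries $\half,1,\frac32,\frac52,3$ have depth at most $4$, and the others have depth at most $5$.
Only $\test{=}{2}$ separates $2$ from $\frac52$, so it is one of the first two tests on the path of $\frac52$.
Let $k$ be the key of the other one.
\begin{itemize}
  \item If $k\ge3$, then $\half,1,\frac32,\frac52$ are still together after two tests. The third test must
    split them into two pairs, but no test does so.
  \item If $k\le2$, then $\frac52,3,\frac72,4,\frac92$ are still together after two tests. Only $\test{<}{3}$
    separates $\frac72$ from $\frac52$, and only $\test{=}{3}$ separates $\frac72$ from $3$. These must therefore be, in some order, the third
    and fourth tests on the path of $\frac72$. This leaves one test to separate the three queries $\frac72,4,\frac92$, which is impossible.
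\end{itemize}

\section{Final Comments}
\label{sec: final comments}

It is remarked in~\cite{CGMY_cost} that the gap bound extends, with additional conversion types, to trees that may also use
tests $\test{\le}{k}$. Our proof needs no additional cases: \eqref{eq: sides} holds for these tests too, and Case~1 covers a root of this form.

In fact, in that model the proof gets shorter and gives more. Cases~3 and~4 can be replaced by the mirror image of Case~2:
open with $\test{\le}{b}$, followed on ``yes'' by $\test{=}{b}$. The pieces $L$, $\{b\}$, $R$ have charges $2$, $2$, $1$,
and $M$ is idle for $L$. Now $t(q)\le s(q)$ always holds, and the optimality of $T$ is not used.
The same induction, applied to the depth of each query instead of the cost, therefore converts any \NilTree into a single \LocTree in which
\emph{no} query's depth grows by more than $1$. We do not address the question, raised in~\cite{CGMY_cost}, of whether the bound of $1$ on
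the gap between the optimal costs is tight in that model.

\begin{thebibliography}{9}

\bibitem{Anderson2002}
R.~Anderson, S.~Kannan, H.~Karloff, and R.~E. Ladner.
Thresholds and optimal binary comparison search trees.
\emph{Journal of Algorithms}, 44:338--358, 2002.

\bibitem{AtaligChrobak}
S.~Atalig and M.~Chrobak.
A tight threshold bound for search trees with 2-way comparisons.
arXiv:2312.03896, 2023.

\bibitem{AtaligEtAl}
S.~Atalig, M.~Chrobak, E.~Mousavian, J.~Sgall, and P.~Vesel\'y.
Structural properties of search trees with 2-way comparisons.
arXiv:2311.02224, 2023.

\bibitem{CGMY_cost}
M.~Chrobak, M.~Golin, J.~I. Munro, and N.~E. Young.
On the cost of unsuccessful searches in search trees with two-way comparisons.
\emph{Information and Computation}, 2021. arXiv:2103.01052.

\bibitem{CGMY_simple}
M.~Chrobak, M.~Golin, J.~I. Munro, and N.~E. Young.
A simple algorithm for optimal search trees with two-way comparisons.
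arXiv:2103.01084, 2021.

\bibitem{Knuth1971}
D.~E. Knuth.
Optimum binary search trees.
\emph{Acta Informatica}, 1:14--25, 1971.

\bibitem{vonNeumann1928}
J.~von Neumann.
Zur Theorie der Gesellschaftsspiele.
\emph{Mathematische Annalen}, 100:295--320, 1928.

\end{thebibliography}

\end{document}
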